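\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[On flexible line arrangements]{On Dirac's conjecture and Melchior's inequality for flexible complex line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 14J60, 32S22, 52C35}
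\keywords{line arrangement, double points, Dirac's conjecture, Sylvester--Gallai configuration, Higgs bundle}

\begin{abstract}
Call a complex arrangement of $d$ lines flexible if it has a nontrivial infinitesimal deformation preserving all incidences. We show that some line of a flexible arrangement contains at least $d/2-cm$ intersection points, where $m$ is the maximal multiplicity and $c$ is an absolute constant. For bounded $m$ this is Dirac's conjecture for such arrangements, and it is sharp. We also prove Melchior's inequality, up to an error $O(d)$, for flexible arrangements with at most $d/2-m$ double points on each line. In particular, an arrangement without double points is either rigid, or has only $O(d)$ intersection points which are not triple. These results follow from an inequality of Hirzebruch type in which the triple points have weight zero.
\end{abstract}

\maketitle

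\section{Introduction}

Consider an arrangement $\A$ of $d\geq 2$ lines $L_i:\ell_i=0$ in the complex projective plane $\PP^2$. We write $n_k$ for the number of its points of multiplicity $k\geq 2$, and $m$ for the maximal multiplicity. If $\A$ is real and not a pencil, then Melchior \cite{Me} proved that
\begin{equation}
\label{eqMel}
n_2\geq 3+\sum_{k\geq 4}(k-3)n_k.
\end{equation}
This fails over $\C$, since the Fermat, Klein and Wiman arrangements have $n_2=0$. It is not known whether there are other examples with $n_2=0$, apart from pencils, see \cite{HaHa}. In the supersolvable case, Anzis and Toh\u aneanu \cite{AT} conjectured that $n_2\geq d/2$. Abe and Dimca \cite{AD} proved this in many cases, and Abe \cite{A} in general.

For arbitrary complex arrangements, the main tools are Hirzebruch's inequality \cite{H} and its refinement by Langer \cite[Proposition 11.3.1]{L1}. The latter says that, for $m\leq 2d/3$,
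\begin{equation}
\label{eqLan}
\sum_{k\geq 2}kn_k\geq \frac{d(d+3)}{3},\quad\text{or equivalently}\quad 4n_2+3n_3\geq 4d+\sum_{k\geq 5}k(k-4)n_k.
\end{equation}
Here the triple points are on the same side as the double points, so \eqref{eqLan} gives no lower bound for $n_2$. It also falls short of the following conjecture \cite{D}, which we state in dual form.

\begin{conj}[Dirac]
\label{conjD}
There is a constant $c$ such that any real arrangement of $d$ lines, not a pencil, has a line containing at least $d/2-c$ intersection points.
\end{conj}

Indeed, as observed by Han \cite{Han}, the inequality \eqref{eqLan} yields a line with $d/3+1$ intersection points. Over $\C$ this is optimal, in view of the Fermat arrangements.

We show that the situation changes as soon as the arrangement can move. An {\it infinitesimal deformation} of $\A$ is a family $\eta=(\eta_i)$ of linear forms such that, modulo $\ep^2$, the lines $\ell_i+\ep\eta_i=0$ keep all the incidences of $\A$. This means that for any intersection point $p$, regarded as a vector in $\C^3$, there is $w_p\in\C^3$ with
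\begin{equation}
\label{eqDef}
\ell_i(w_p)+\eta_i(p)=0\quad\text{whenever } p\in L_i.
\end{equation}
The deformation is {\it trivial} if it comes from an infinitesimal projective transformation and a rescaling of the forms $\ell_i$. We say that $\A$ is {\it flexible} if it has a nontrivial infinitesimal deformation, and {\it rigid} otherwise. For instance, an arrangement which cannot be defined over a number field is flexible, see Remark \ref{rkNF}. Our first result is the following.

\begin{thm}
\label{thmD}
There is an absolute constant $c$ such that any flexible complex line arrangement has a line containing at least
$$\frac d2-cm$$
intersection points.
\end{thm}

Hence Conjecture \ref{conjD} holds, even over $\C$, for flexible arrangements of bounded multiplicity, and it holds asymptotically for flexible arrangements with $m=o(d)$. The factor $1/2$ is optimal. Indeed, take the lines dual to a subgroup of order $d\geq 10$ of a smooth cubic, with a flex as origin. This arrangement moves with the cubic, it has $m=3$, and each line contains at most $d/2+2$ intersection points.

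The second result recovers \eqref{eqMel} up to a linear error, with a better coefficient of $n_2$.

\begin{thm}
\label{thmM}
There is an absolute constant $c$ with the following property. Let $\A$ be a flexible complex line arrangement such that every line contains at most $d/2-m$ double points. Then
$$\sum_{k\geq 4}(k-3)n_k\leq \frac{n_2}{2}+cd.$$
\end{thm}

The hypothesis on double points rules out arrangements which are flexible only because a generic line has been added. It is automatic for an arrangement with $n_2=0$ which is not a pencil.

\begin{cor}
\label{corSG}
Let $\A$ be a complex line arrangement without double points, which is not a pencil. Then either $\A$ is rigid, and hence can be defined over a number field, or
$$\sum_{k\geq 4}(k-3)n_k\leq cd.$$
\end{cor}

The logarithmic Chern numbers of $\A$ are
$$\bar c_1^2=9-5d+\sum_{k\geq 2}(3k-4)n_k\quad\text{and}\quad \bar c_2=3-2d+\sum_{k\geq 2}(k-1)n_k.$$
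Eterovi\'c, Figueroa and Urz\'ua \cite{EFU} conjectured that the slopes $\bar c_1^2/\bar c_2$ of complex line arrangements have no accumulation point larger than $5/2$. This holds for the class in Theorem \ref{thmM}.

\begin{cor}
\label{corSl}
There is an absolute constant $c'$ such that $\bar c_1^2/\bar c_2\leq 5/2+c'/d$ for any arrangement of $d\geq 7$ lines as in Theorem \ref{thmM}.
\end{cor}

To state the inequality behind these results we need some notation. A {\it pair of degree} $s\geq 0$ consists of a nonzero form $P$ of degree $s$ and a section $G\in H^0(\PP^2,T_{\PP^2}(s))$, having only finitely many common zeros. Thus $G/P$ is a rational vector field whose polar divisor has degree $s$. We represent $G$ by a derivation of $\C[x,y,z]$ with coefficients of degree $s+1$, unique modulo the Euler derivation. Given $\eta$, we set
$$I(P,G)=\{L_i\in\A \ :\ G(\ell_i)+P\eta_i=0\text{ on }L_i\}.$$
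These are the lines whose motion is induced by the vector field $G/P$. In particular, $\eta$ is trivial if and only if $I(P,G)=\A$ for some pair of degree $0$. Finally, we set
$$\psi_q(k)=k(k-3)-\max(k-2q,0)^2.$$

\begin{thm}
\label{thmH}
Let $q\geq 3/2$ be a rational number, let $\A$ be a complex line arrangement with $d>3q$ and $m\leq d/2$, and let $\eta$ be an infinitesimal deformation of $\A$. Then either
\begin{equation}
\label{eqMain}
\sum_{k\geq 2}\psi_q(k)n_k\leq (2q-3)d-3q^2,
\end{equation}
or there is a pair $(P,G)$, of some degree $s$, such that
\begin{equation}
\label{eqAlt}
|I(P,G)|\geq \frac{3d}{4}+q\left(s+\frac34\right).
\end{equation}
\end{thm}

Note that $\psi_q(3)=0$. For $q=3/2$, the inequality \eqref{eqMain} reads
$$2n_2\geq \frac{27}{4}+3\sum_{k\geq 4}(k-3)n_k.$$

These results give no new bound for rigid arrangements, and we do not prove that every arrangement with $n_2=0$, other than a pencil, is rigid, see Remark \ref{rkOpen}.

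The closest earlier work is that of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}, who used matrix scaling to bound the number of degrees of freedom of point sets with many collinear triples. Infinitesimal rigidity of pieces of real configurations with many collinear triples also plays a role in the recent preprint \cite{CT}. Our proof of Theorem \ref{thmH} builds on Simpson's derivation of the Miyaoka--Yau inequality from the Higgs bundle $\Omega^1\oplus\OO$, see \cite{S}, and on the orbifold cotangent sheaves used by Langer \cite{L1} and Miyaoka \cite{Mi}. The new point is to enlarge this bundle to rank four by the Kodaira--Spencer extension of $\eta$. The unstable case is then treated by an elimination argument in the spirit of the extactic curves of \cite{P}.

\section{Proof of Theorem \ref{thmH}}

We first recall two known results. A Higgs bundle on a smooth complex projective surface $Y$ is a vector bundle $\E$ with a map $\theta:\E\to\E\otimes\Omega^1_Y$ such that $\theta\wedge\theta=0$. It is semistable with respect to an ample class if no $\theta$-invariant subsheaf has larger slope than $\E$.

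\begin{thm}[{\cite[Proposition 3.4]{S}, \cite{L2}}]
\label{thmBog}
A semistable Higgs bundle $\E$ of rank $r$ on $Y$ satisfies
$$c_1(\E)^2-2r\ch_2(\E)=2rc_2(\E)-(r-1)c_1(\E)^2\geq 0.$$
\end{thm}

\begin{thm}[\cite{P}]
\label{thmFol}
A foliation of degree $\delta$ on $\PP^2$ with more than $3\delta$ invariant lines is a pencil of lines. In particular, its invariant lines are concurrent.
\end{thm}

We assume that \eqref{eqMain} fails, and we construct a pair satisfying \eqref{eqAlt}. Set $\al=1/q$, so that $0<\al<1$.

\medskip
\noindent{\bf Step 1: a Higgs bundle of rank four.}
Let $X\to\PP^2$ be the blow-up of all the intersection points $p$, including the double points. Denote by $k_p$ the multiplicity of $p$, by $E_p$ the exceptional curve, by $\tilde L_i$ the strict transform of $L_i$, and by $H$ the pull-back of the class of a line. For positive rational numbers $\gamma_p$, to be chosen below, set
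$$\Delta=\al\sum_i\tilde L_i+\sum_pE_p\quad\text{and}\quad \Gamma=\sum_p\gamma_pE_p.$$
Let $N$ be a common denominator of $\al$ and the $\gamma_p$. By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM}, there is a finite Galois cover $\phi:Y\to X$, with $Y$ smooth and projective, such that all the divisors $\phi^*\tilde L_i$ and $\phi^*E_p$ are divisible by $N$. The fractional powers of local equations used below are therefore defined on $Y$, up to units.

Let $R=\C[\ep]/(\ep^2)$, and let $\mathcal X$ be the blow-up of $\PP^2_R$ along the sections $p+\ep w_p$. It is smooth over $R$, with closed fiber $X$. By \eqref{eqDef}, the exceptional divisors and the strict transforms of the lines $\ell_i+\ep\eta_i=0$ form a relative normal crossing divisor. The bundle $\G=\Omega^1_{\mathcal X/\C}\otimes\OO_X$ fits in an exact sequence
$$0\to\OO_X\,\dd\ep\to\G\to\Omega^1_X\to 0.$$
Outside the exceptional curves one has $\G=\Omega^1_{\PP^2}\oplus\OO\,\dd\ep$.

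Let $u$ denote a local equation on $\mathcal X$ of an exceptional divisor, and $v$ a local equation of the strict transform of a line. Let $\F'$ be the sheaf of rational sections of $\phi^*\G$ generated by $\phi^*\G$ and by the sections $\dd u/u$ and $\dd v/v^{\al}$. Multiplying $u$ or $v$ by a unit changes these sections only by a unit and by a section of $\phi^*\G$, so $\F'$ is well defined. We set
$$\F=\OO_Y\,\dd\ep+\F'(-\phi^*\Gamma).$$
This is a Galois-equivariant bundle of rank three. Near a point over $E_p\cap\tilde L_i$ it has the basis
$$\dd\ep,\qquad u^{\gamma_p}\frac{\dd u}{u},\qquad u^{\gamma_p}\frac{\dd v}{v^{\al}}.$$
If we write $\Omega(\Delta)=\F'/\OO_Y\dd\ep$, then $\F/\OO_Y\dd\ep=\Omega(\Delta)(-\phi^*\Gamma)$. Since $\gamma_p>0$ and $\al<1$, the last two basis elements give regular forms on $Y$. Hence we get a map $\F\to\Omega^1_Y$ with kernel $\OO_Y\dd\ep$. It defines a Higgs field $\theta$ on
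$$\E=\F\oplus\OO_Y,$$
which sends $\F$ to $\OO_Y\otimes\Omega^1_Y$ and kills the second summand.

\medskip
\noindent{\bf Step 2: the discriminant.}
Write $\Delta=\sum a_jD_j$. The local bases give an exact sequence
$$0\to\phi^*\Omega^1_X\to\Omega(\Delta)\to\bigoplus_j\OO_{a_j\phi^*D_j}\big((a_j-1)\phi^*D_j\big)\to0.$$
Hence $\ch(\Omega(\Delta))$ is the pull-back of $\ch(\Omega^1_X)+\sum_j(e^{(a_j-1)D_j}-e^{-D_j})$. In the rest of this step we omit $\phi^*$ and compute on $X$. We get
$$c_1(\Omega(\Delta))=K_X+\Delta,\qquad 2\ch_2(\Omega(\Delta))=K_X^2-2c_2(X)+\sum_j(a_j^2-2a_j)D_j^2.$$
One has $K_X^2-2c_2(X)=3-3\sum_kn_k$ and $\sum_i\tilde L_i^2=d-\sum_pk_p$. Set $\mu_p=\al k_p$. After twisting by $-\Gamma$, we find
\begin{align*}
c_1(\E)&=(\al d-3)H+\sum_p(2-\mu_p-2\gamma_p)E_p,\\
2\ch_2(\E)&=3+(\al^2-2\al)d+\sum_p\big(2\mu_p-\al\mu_p-2+2\gamma_p(2-\mu_p-\gamma_p)\big).
\end{align*}
Using the identity $d^2=d+\sum_pk_p(k_p-1)$, this gives
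$$q^2\big(c_1(\E)^2-8\ch_2(\E)\big)=(2q-3)d-3q^2-\sum_p\big(k_p(k_p-3)-(2q-k_p-2q\gamma_p)^2\big).$$
Take $\gamma_p=1-k_p/(2q)$ if $k_p<2q$, and let the other $\gamma_p$ tend to $0$. The term of the sum corresponding to $p$ then tends to $\psi_q(k_p)$. Since \eqref{eqMain} fails, we can fix positive rational numbers $\gamma_p$ such that $c_1(\E)^2-8\ch_2(\E)<0$.

\medskip
\noindent{\bf Step 3: a destabilizing subsheaf.}
Let $A$ be an ample divisor on $X$. By Theorem \ref{thmBog}, the Higgs bundle $\E$ is unstable with respect to $\phi^*(jH+A)$ for any $j>0$. Its maximal destabilizing Higgs subsheaf $\E_j$ is saturated, and it is Galois-invariant by uniqueness.

The slopes of subsheaves of $\E$ with respect to $\phi^*A$ are bounded above, and their slopes with respect to $\phi^*H$ lie in $\frac1{12}\Z$. Hence, for large $j$, the sheaf $\E'=\E_j$ has $\phi^*H$-slope at least that of $\E$. If we define the degree of a sheaf on $Y$ as $c_1\cdot\phi^*H/\deg\phi$, this means
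\begin{equation}
\label{eqDest}
\frac{\deg\E'}{\operatorname{rk}\E'}\geq\frac{\al d-3}{4}>0.
\end{equation}
Therefore $\E'$ is not contained in the trivial bundle $\ker\theta=\OO_Y\dd\ep\oplus\OO_Y$. Being saturated and $\theta$-invariant, it contains the summand $\OO_Y$. So $\E'=F\oplus\OO_Y$, where $F\subset\F$ is saturated, of rank $r\in\{1,2\}$, and not contained in $\OO_Y\dd\ep$.

By Galois descent, the generic fiber of $F$ comes from a saturated subsheaf $F_0\subset\Omega^1_{\PP^2}\oplus\OO\,\dd\ep$. Let $I$ be the set of lines $L_i$ such that, at a general point of $L_i$ and in an affine chart, the fiber of $F_0$ contains $\dd\ell_i+\eta_i\,\dd\ep$. Over such a point, $\F$ is obtained from $\phi^*\G$ by dividing this section by $\ell_i^{\al}$. It follows that the inclusion $\phi^*\det F_0\to\det F$ has divisor $\al\phi^*L_i$ there if $L_i\in I$, and is an isomorphism there if $L_i\notin I$. The exceptional curves have degree zero, and so \eqref{eqDest} becomes
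\begin{equation}
\label{eqDest2}
\frac{\deg F_0+\al|I|}{r+1}\geq\frac{\al d-3}{4}.
\end{equation}

\medskip
\noindent{\bf Case 1: $r=1$.}
Then $F_0\simeq\OO(-e)$, and its projection to $\Omega^1_{\PP^2}$ is nonzero. Hence $e\geq2$, and we get a foliation of degree at most $e-2$ for which the lines of $I$ are invariant. By \eqref{eqDest2},
$$|I|\geq \frac d2+q\left(e-\frac32\right)>\frac d2.$$
Since $d\geq|I|$, this implies $|I|\geq 2q(e-3/2)>3(e-2)$. By Theorem \ref{thmFol} the lines of $I$ are concurrent, which contradicts $m\leq d/2$.

\medskip
\noindent{\bf Case 2: $r=2$.}
Then $F_0$ is the kernel of a map
$$(G,P):\Omega^1_{\PP^2}\oplus\OO\,\dd\ep\to\OO(s)$$
which is surjective outside a finite set. One has $\deg F_0=-3-s$, and $I$ consists of the lines $L_i$ on which $G(\ell_i)+P\eta_i$ vanishes. Thus \eqref{eqDest2} is exactly the inequality $|I|\geq 3d/4+q(s+3/4)$.

It remains to check that $P\neq0$. Otherwise $s\geq-1$, and $G$ defines a foliation of degree $s+1$ for which the lines of $I$ are invariant. Since $d>3q$, we have $|I|>d/2$. If $s=-1$, the foliation is a pencil. If $s\geq0$, then $d\geq|I|$ gives $|I|\geq4q(s+3/4)>3(s+1)$, and Theorem \ref{thmFol} applies. In both cases we contradict $m\leq d/2$. This completes the proof of Theorem \ref{thmH}.

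\begin{rk}
The same Chern classes, used for the rank three bundle $\E/\OO_Y\dd\ep$ with $q>m/2$, give
$$q^2(c_1^2-6\ch_2)=\frac32\Big(\sum_kkn_k-\frac{d(d+3)}{3}\Big).$$
This is the expression occurring in \eqref{eqLan}. So the passage from $d/3$ to $d/2$ is exactly the effect of the additional rank.
\end{rk}

\section{Proof of Theorem \ref{thmD}}

We first study the alternative \eqref{eqAlt}. If $C$ is a curve in the dual plane, a {\it line of} $C$ is a line in $\PP^2$ whose dual point lies on $C$. A point $p$ lies on at most $\deg C$ lines of $C$, unless the pencil through $p$ is a component of $C$.

\begin{lem}
\label{lemClos}
Let $(P,G)$ be a pair of degree $s$. A line of $\A\setminus I(P,G)$ contains at most $s+1$ points which lie on two or more lines of $I(P,G)$.
\end{lem}

\proof
Let $L_j\notin I(P,G)$, and let $p\in L_j$ be such a point. For any $L_i$ through $p$, equation \eqref{eqDef} gives
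$$(G(\ell_i)+P\eta_i)(p)=\ell_i\big(G(p)-P(p)w_p\big).$$
The right hand side is linear in $\ell_i$ and vanishes for two lines through $p$, hence for all of them. So $p$ is a zero of $G(\ell_j)+P\eta_j$, which is a nonzero form of degree $s+1$ on $L_j$.
\endproof

For a reduced cubic $C$ in the dual plane, let $V(C)$ be the space of rational vector fields $g$ on $\PP^2$ with the following property: for a general line $L:\ell=0$ of any component of $C$, the restriction of $g(\ell)$ to $L$ is a linear form.

In affine coordinates $x,y$, write $g=g_1\partial_x+g_2\partial_y$. Let $t$ be a new variable, standing for the slope, and set $D=\partial_x+t\partial_y$. Then the above property says that the rational function
\begin{equation}
\label{eqPDE}
D^2(g_2-tg_1)
\end{equation}
vanishes at $(x,y,t)$ when the line through $(x,y)$ of slope $t$ is a general line of $C$.

\begin{lem}
\label{lemV}
There is an absolute constant $s_0$ such that, for any reduced cubic $C$, the polar divisor of any $g\in V(C)$ has degree at most $s_0$.
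\end{lem}

\proof
There are only finitely many singular reduced cubics up to projective equivalence. To treat them, it is therefore enough to show that $\dim V(C)\leq30$.

Assume that $V(C)$ has a subspace of dimension $31$. Take as origin a general point, where all the fields of this subspace are regular and where the three lines of $C$ have distinct slopes $t_1,t_2,t_3$. The $4$-jets of vector fields form a space of dimension $30$, so some nonzero $g$ vanishes at the origin to order $\nu\geq5$. Let $h_1,h_2$ be the terms of degree $\nu$ in $g_1,g_2$. The terms of lowest degree in \eqref{eqPDE} give
$$(\partial_x+t_j\partial_y)^2(h_2-t_jh_1)=0\quad\text{for } j=1,2,3.$$
So $h_2-t_jh_1$ is divisible by $(y-t_jx)^{\nu-1}$. If $h_1,h_2$ are linearly dependent, then two of the forms $h_2-t_jh_1$ are nonzero and proportional, and hence $2(\nu-1)\leq\nu$. If they are independent, their Jacobian is a nonzero form of degree $2\nu-2$ divisible by each $(y-t_jx)^{\nu-2}$, and hence $3(\nu-2)\leq2\nu-2$. Both inequalities contradict $\nu\geq5$.

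Assume now that $C$ is smooth. We show that $g\in V(C)$ has no poles. On the incidence surface $\{(p,L):p\in L\in C\}$, which is ruled over $C$, the expression $g(\ell)$ is a rational section of a line bundle, regular along the general fiber. Hence it is regular over $C\setminus B$, for a finite set $B$.

Let $Z\subset\PP^2$ be an irreducible curve and let $p\in Z$ be a general point. Then $p$ lies on two distinct lines of $C\setminus B$. Indeed, if $Z$ is not a line, then the line dual to $p$ misses $B$ and is not an inflectional tangent of $C$. If $Z$ is a line, then the line dual to $p$ is a general member of a pencil, and it meets $C$ in at least two distinct moving points. Any point near $p$ lies on two lines of $C$ close to these two lines. So two independent components of $g$ stay bounded near $p$, and $Z$ is not a pole of $g$.
\endproof

\begin{lem}
\label{lemCub}
Let $(P,G)$ be a pair of degree $s\geq1$. Then there is a reduced curve $C$ in the dual plane, possibly empty and of degree at most $3$, such that all but at most $21s$ of the lines in $I(P,G)$ are lines of $C$. Moreover, if $\deg C=3$, then $s\leq s_0$.
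\end{lem}

\proof
Choose affine coordinates such that every line of $\A$ has an equation $y=ax+b$. Write $g=G/P$ and $g_j=G_j/P$, where $G_1,G_2\in\C[x,y]$ have degree at most $s+2$. Set $M=G_2-tG_1$ and
$$W=P^3D^2(M/P)=P^2D^2M-2P\,DP\,DM-PM\,D^2P+2M(DP)^2.$$
This polynomial has degree at most $3s$ in $(x,y)$, and at most $3$ in $t$.

If $W=0$, then
$$(g_2)_{xx}=0,\quad (g_1)_{xx}=2(g_2)_{xy},\quad (g_2)_{yy}=2(g_1)_{xy},\quad (g_1)_{yy}=0.$$
The solutions of this classical system are the regular vector fields on $\PP^2$. Since $s\geq1$, we conclude that $W\neq0$.

Lift a line $L:y=ax+b$ to the curve $\hat L=\{(x,ax+b,a)\}$, to which $D$ is tangent. If $L=L_i\in I(P,G)$, then $M=-P\eta_i$ on $\hat L$, with $\eta_i$ affine in $x$. Hence $W$ vanishes on $\hat L$. So some irreducible factor $W_j$ of $W$ vanishes on $\hat L$, and then so does $DW_j$. Let $\delta_j$ be the degree of $W_j$ in $(x,y)$, and $e_j$ its degree in $t$. We have $\sum\delta_j\leq3s$ and $\sum e_j\leq3$.

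Suppose that $DW_j\neq0$. Then $\delta_j\geq1$, and $W_j$ does not divide $DW_j$, since $D$ lowers the degree in $(x,y)$. If $e_j=0$, then $W_j$ vanishes on at most one lift $\hat L$. If $e_j>0$, the resultant of $W_j$ and $DW_j$ with respect to $t$ is a nonzero polynomial of degree at most $(2e_j+1)\delta_j\leq7\delta_j$. It vanishes on $L$ whenever $W_j$ vanishes on $\hat L$. Therefore the factors with $DW_j\neq0$ account for at most $21s$ lines.

If $DW_j=0$, then $W_j=\Phi_j(t,y-tx)$ for an irreducible polynomial $\Phi_j$, whose total degree is $e_j$. Such a factor vanishes on $\hat L$ if and only if $\Phi_j(a,b)=0$. Let $C$ be the union of the closures of the curves $\Phi_j=0$ in the dual plane. This proves the first claim. If $\deg C=3$, then $g\in V(C)$ by \eqref{eqPDE}, and Lemma \ref{lemV} gives $s\leq s_0$.
\endproof

Now we prove Theorem \ref{thmD}. Let $\eta$ be a nontrivial deformation, and take $q=11m\geq22$. We may assume that $d>33m$, since otherwise the claim is empty for $c\geq17$. Then Theorem \ref{thmH} applies.

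Assume first that \eqref{eqMain} holds. All the multiplicities are smaller than $2q$, and so
$$d(d-1)-2\sum_kkn_k=\sum_kk(k-3)n_k\leq(2q-3)d.$$
Hence the average number of intersection points on a line is
$$\frac1d\sum_kkn_k\geq\frac d2+1-11m.$$

Assume now that \eqref{eqAlt} holds, and set $I=I(P,G)$. Since $|I|\leq d$, we have $s+3/4\leq d/(4q)$. This implies $(s+1)m\leq d/33$ and $21s<d/4$. If some line of $\A$ is not in $I$, then by Lemma \ref{lemClos} it contains at least
$$|I|-(s+1)m\geq\frac{3d}{4}-\frac{d}{33}>\frac d2$$
intersection points.

So we may assume that $I=\A$. Then $s\geq1$, since $\eta$ is nontrivial. By Lemma \ref{lemCub}, more than $3d/4$ lines of $\A$ are lines of $C$. At most $3m<d/11$ of them belong to linear components of $C$. Hence $C$ contains an irreducible conic, or $C$ is an irreducible cubic.

In the first case, more than $3d/4-d/11$ lines of $\A$ are lines of the conic. No three of them are concurrent, so each contains more than $d/2$ intersection points. In the second case $s\leq s_0$, and at least $d-21s_0$ lines of $\A$ are lines of $C$. No four of them are concurrent, so each contains at least $(d-21s_0-1)/2$ intersection points. This completes the proof of Theorem \ref{thmD}.

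\begin{rk}
\label{rkNF}
The realizations of the intersection lattice of $\A$ form a scheme defined over $\mathbb Q$. Its tangent space at $\A$ is the space of solutions of \eqref{eqDef}, with each $\eta_i$ taken modulo $\ell_i$, and the trivial deformations form the tangent space of the $PGL_3(\C)$-orbit. If $\A$ is rigid, this orbit is therefore open in the scheme, and so it contains a point with algebraic coordinates. Hence a rigid arrangement can be defined over a number field. In particular, Theorem \ref{thmD} applies to any arrangement having a transcendental cross-ratio.
\end{rk}

\section{Proof of Theorem \ref{thmM}, Corollary \ref{corSG} and Corollary \ref{corSl}}

We start with Theorem \ref{thmM}. Set $T=\sum_{k\geq4}(k-3)n_k$, and let $n_2(L)$ be the number of double points on a line $L\in\A$. The hypothesis is
\begin{equation}
\label{eqHyp}
n_2(L)+m\leq\frac d2\quad\text{for any }L\in\A.
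\end{equation}
Since $T\leq\binom d2$, we may assume that $d>90$. We apply Theorem \ref{thmH} to a nontrivial deformation $\eta$, with $q=30$. One has $\psi_{30}(2)=-2$ and $\psi_{30}(k)\geq4(k-3)$ for $k\geq3$. So if \eqref{eqMain} holds, then $4T\leq2n_2+57d$, and we are done.

Assume from now on that \eqref{eqAlt} holds, and set $I=I(P,G)$. Then
\begin{equation}
\label{eqI}
2|I|-d\geq\frac d2+60s+45\quad\text{and}\quad s\leq\frac{d}{120}.
\end{equation}
For $L\in\A\setminus I$, let $\nu(L)$ be the number of points of $L$ lying on exactly one line of $I$. Such a point is a double point, unless it lies on another line of $\A\setminus I$. Hence
\begin{equation}
\label{eqNu}
n_2(L)>\nu(L)-(d-|I|).
\end{equation}

If $s=0$, then there is a line $L\in\A\setminus I$, since $\eta$ is nontrivial. Lemma \ref{lemClos} gives $\nu(L)\geq|I|-m$. By \eqref{eqI} and \eqref{eqNu} we get $n_2(L)>d/2-m$, contradicting \eqref{eqHyp}. Therefore $s\geq1$. Let $C$ be the curve given by Lemma \ref{lemCub}.

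We claim that {\it all but at most $21s$ lines of $\A$ are lines of $C$.} It is enough to show that any $L\in\A\setminus I$ is a line of $C$. If it is not, then no pencil through a point of $L$ is a component of $C$, and each point of $L$ lies on at most three lines of $C$. Using Lemma \ref{lemClos}, we get
$$\nu(L)\geq|I|-21s-3(s+1).$$
Now \eqref{eqI} and \eqref{eqNu} imply $n_2(L)>d/2$, a contradiction. This proves the claim.

\medskip
\noindent{\bf Case 1: $\deg C\leq2$.}
We show that this cannot happen. Since $d-21s>d/2\geq m$, the curve $C$ is neither empty nor a line. If $C$ is a smooth conic, then any $L\in\A$ which is a line of $C$ has
$$n_2(L)\geq(d-21s-1)-21s>\frac d2,$$
contradicting \eqref{eqHyp}.

Suppose that $C$ consists of two pencils. Let $a\leq b$ be the numbers of lines of $\A$ in them, not counting their common line. Then $a+b\geq d-21s-1$ and $b\leq m\leq d/2$, so $a>0$. Any of the $a$ lines $L$ in the first pencil has $n_2(L)\geq b-21s$. Hence
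$$n_2(L)+m\geq2b-21s\geq d-42s-1>\frac d2,$$
which again contradicts \eqref{eqHyp}.

\medskip
\noindent{\bf Case 2: $\deg C=3$.}
Then $s\leq s_0$, and at most $21s_0$ lines of $\A$ are not lines of $C$. The linear components of $C$ have at most three centers, and these contribute at most $3d$ to $T$. At any other point $p$, the number $k_p-3$ is at most the number of lines of $\A$ through $p$ which are not lines of $C$. Each such line contains fewer than $d$ intersection points. Therefore $T\leq(3+21s_0)d$, and the proof of Theorem \ref{thmM} is complete.

\medskip
To prove Corollary \ref{corSG}, choose a point $p$ of multiplicity $m$ and a line $L\in\A$ not passing through $p$. The lines through $p$ meet $L$ in $m$ distinct points, and each of these points lies on a further line of $\A$. Hence $d\geq2m+1$, and \eqref{eqHyp} holds. The claim follows from Theorem \ref{thmM} and Remark \ref{rkNF}.

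Finally we prove Corollary \ref{corSl}. By Theorem \ref{thmM},
$$2\bar c_1^2-5\bar c_2=3-n_2+T\leq3+cd.$$
On the other hand, $k-1\geq k/2$ and \eqref{eqLan} give
$$\bar c_2\geq3-2d+\frac{d(d+3)}{6}=\frac{(d-3)(d-6)}{6}.$$
The claim follows by dividing the first inequality by $2\bar c_2$.

\begin{rk}
\label{rkOpen}
Let $\A$ be an arrangement with $n_2=0$, not a pencil. For $q=3/2$ the inequality \eqref{eqMain} always fails. Hence, by Theorem \ref{thmH}, any infinitesimal deformation of $\A$ is induced on more than $3d/4$ lines by a rational vector field whose polar divisor has degree $s<d/6$. Lemma \ref{lemCub} gives no information when $s\geq d/21$. This gap is the main reason why the second alternative remains in Corollary \ref{corSG}. We know no flexible arrangement with $n_2=0$ other than a pencil.
\end{rk}

\end{document}
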